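# The detection boundary of the upper level set scan test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the detection of an anomalous hypercube of side $\ell=[m^\alpha]$ in a $d$-dimensional grid of side $m$ by the upper level set scan test, run across all thresholds. Arias-Castro and Grimmett [*Bernoulli* **19** (2013) 676–719] gave a sufficient condition for this test to be powerful, assuming a scaling hypothesis for critical percolation. For continuous observations, we remove that hypothesis in every dimension, improve the rate, and prove converses. In dimension two we find the detection boundary up to constant factors for every $\alpha$. In each higher dimension we find it for $\alpha$ close to 1. The test attains the minimax rate when $d=1$, and misses it by a power of $m$ whenever $d\ge2$.

## 1. Introduction

We observe a noisy value at each node of a network and ask whether some connected group of nodes has unusually large values. The question arises in disease surveillance, environmental monitoring and imaging. The standard tool is the scan statistic (Kulldorff [13]), which is essentially optimal when the shape of the anomalous set is known (Arias-Castro, Candès and Durand [1]). The upper level set (ULS) scan of Patil and Taillie [17] needs no such knowledge. Its candidate sets are the connected components that remain after thresholding the data, at all thresholds.

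The closest earlier work is that of Arias-Castro and Grimmett [2], whose framework we adopt. Their result on the full ULS scan [2, Theorem 8] says that a signal of size $m^{-\lambda}$ on a hypercube of side $[m^\alpha]$ is detected if $\lambda<\alpha/\nu$, with the further condition $\lambda<(\alpha-1/2)d$ when $\alpha>1/2$. Here $\nu$ is the correlation length exponent. The theorem is conditional on a scaling hypothesis drawn from Borgs *et al.* [5], and it has no converse. We know of no later improvement. The exponent $\alpha/\nu$ arises because the signal is asked to push the hypercube across the percolation transition.

Our starting point is that the signal need not do this. Whatever its size, the hypercube contains large components at thresholds close to the critical one, and the test averages the signal over them. We show that the power of the test is decided by one geometric quantity, which we then estimate. For example, on the triangular lattice, where the critical exponents are known, the exact detection exponent is
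$$\max\{91\alpha/96,\ 2\alpha-1\}.$$
This compares with $\alpha/\nu=3\alpha/4$ and with the minimax exponent $\alpha$.

The planar estimates rest on the near-critical theory of Kesten [11]. The converse in higher dimensions uses a recent inequality of Feng [7], which grew out of the work of Kozma and Nitzan [12]. Feng treats bond percolation, so we adapt the proof to sites.

Section 2 sets up the problem, Section 3 states the results, and Section 4 discusses what remains open. All proofs are in the Appendix.

## 2. Mathematical framework

Let $\mathbb V_m=\{1,\dots,m\}^d$, with nearest-neighbor edges and free boundary. Let $F_0$ be a continuous distribution function whose moment-generating function $\varphi$ is finite near $0$ and on $[0,\theta_\infty)$. Let $F_\theta$ have density $e^{\theta x}/\varphi(\theta)$ with respect to $F_0$. This covers the normal and exponential models. It is somewhat more than is assumed in [2], where continuity is required only near the critical threshold and the left tail only needs finite variance.

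Fix $0<\alpha<1$ and $\bar\theta<\theta_\infty$, put $\ell=[m^\alpha]$, and let $0<\theta_m\le\bar\theta$. The variables $(X_v:v\in\mathbb V_m)$ are independent. Under the null law $\mathbb P_0$ they all follow $F_0$. Under the alternative $\mathbb P_K$, where $K$ is a hypercube of side $\ell$, they follow $F_{\theta_m}$ on $K$ and $F_0$ elsewhere. The risk of a test is its type I error plus its largest type II error over $K$.

A *cluster at threshold $t$* is a connected component of $\{v\in\mathbb V_m:X_v>t\}$. Let $p_\theta(t)=1-F_\theta(t)$. Let $F_{\theta|t}$ be $F_\theta$ conditioned on $(t,\infty)$, with mean $\mu_{\theta|t}$ and variance $\sigma^2_{\theta|t}$. The *score* of a cluster $Q$ at threshold $t$ is
$$Z(Q,t)=\frac{1}{\sigma_{0|t}\sqrt{|Q|}}\sum_{v\in Q}(X_v-\mu_{0|t}).$$
As in [2], fix $\beta>0$ and let $\mathrm{ULS}_m$ be the supremum of the scores over all thresholds and all clusters of size at least $k_m=[\beta\log m]$.

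The ULS scan test is *asymptotically powerful* if some test rejecting for large $\mathrm{ULS}_m$ has risk tending to 0. It is *asymptotically powerless* if every test based on $\mathrm{ULS}_m$ has risk at least $1-o(1)$. We call $\theta_m^*$ its *detection boundary* if it is powerful when $\theta_m/\theta_m^*\to\infty$ and powerless when $\theta_m/\theta_m^*\to0$. The benchmark is the minimax rate over all tests, which is $\ell^{-d/2}\sqrt{\log m}$ [2, Lemmas 1 and 3].

Let $P_p$ denote site percolation on $\mathbb Z^d$, with critical probability $p_c$. Let $S$ be the size of the open cluster at the origin, and $\pi_p(r)$ the probability that this cluster reaches sup-norm distance $r$. Write $\pi=\pi_{p_c}$. For $p<p_c$, set
$$\zeta_p=-\lim_{k\to\infty}k^{-1}\log P_p(S\ge k),\qquad 1/\xi(p)=-\lim_{r\to\infty}r^{-1}\log\pi_p(r).$$
The exponent $\nu$, when it exists, is defined by $\xi(p)=(p_c-p)^{-\nu+o(1)}$.

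## 3. The upper level set scan across all thresholds

### 3.1. A geometric criterion

The signal raises the score of $Q$ by about $\theta_m|Q\cap K|/\sqrt{|Q|}$. We therefore define
$$W_m(K)=\max_Q\frac{|Q\cap K|^2}{|Q|},$$
where the maximum is over all clusters at all thresholds. Let $K^\circ$ be a hypercube of side $\ell$ at the center of $\mathbb V_m$.

**Theorem 1.** *Let $d\ge1$. There is a constant $A$, not depending on $m$, such that the following hold.*

1. *If $\min_K\mathbb P_K(\theta_m^2W_m(K)\ge A\log m)\to1$, the ULS scan test is asymptotically powerful.*
2. *If $\theta_m^2W_m(K^\circ)/\log m\to0$ in probability under $\mathbb P_{K^\circ}$, it is asymptotically powerless.*

### 3.2. Power in every dimension

**Theorem 2.** *Let $d\ge1$, and let $0<q_m<p_c$ satisfy $\xi(q_m)=o(\ell/\log m)$. The ULS scan test is asymptotically powerful if*
$$\frac{\theta_m^2}{\log m}\,\max\Big\{\ell,\ \frac1{\zeta_{q_m}},\ \frac{\ell^{2d}}{m^d}\Big\}\to\infty .$$
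*When $d\ge2$, the same holds with $(p_c-q_m)^{-2}$ in place of $1/\zeta_{q_m}$.*

No scaling hypothesis is made. The first term gives a polynomial detection rate for every $d$ and $\alpha$. The third is the supercritical rate of [2, Theorem 7]. If $\nu$ merely exists, take $p_c-q_m=\ell^{-1/\nu'}$ with $\nu'>\nu$. The test then detects $\theta_m\ge m^{-\lambda}$ for every
$$\lambda<\max\{\alpha/2,\ \alpha/\nu,\ (\alpha-1/2)d\},$$
which contains the range of [2, Theorem 8]. When $d=1$, Theorem 2 gives the minimax rate.

### 3.3. Dimension two

**Theorem 3.** *When $d=2$, the detection boundary of the ULS scan test is, for every $0<\alpha<1$,*
$$\theta_m^*=\Big(\frac{\log m}{\ell^2\pi(\ell)+\ell^4/m^2}\Big)^{1/2}.$$
*The same holds on the triangular lattice, obtained by adding the same diagonal to each face of the grid.*

On the triangular lattice $\pi(r)=r^{-5/48+o(1)}$ (Lawler, Schramm and Werner [14]) and $\nu=4/3$ (Smirnov and Werner [19]). This gives the exponents quoted in the Introduction.

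On the square lattice the exponents are unknown, but the gain is still polynomial. By (P5) in Section A.2, $\theta_m^*$ is smaller by a power of $\ell$ than the width of the critical window of $K$. That width is $\ell^{-1/\nu+o(1)}$ if $\nu$ exists. So, contrary to the expectation in [2, Section 5.3], the test detects signals far too weak to change the percolation regime inside $K$.

### 3.4. A converse in every dimension

**Theorem 4.** *For each $d\ge2$ there is $\kappa=\kappa(d)>0$ such that the ULS scan test is asymptotically powerless if*
$$\frac{\theta_m^2}{\log m}\Big(\ell^{d-\kappa}+\frac{\ell^{2d}}{m^d}\Big)\to0 .$$
*In particular, the test misses the minimax rate by a power of $m$ for every $\alpha$. For $\alpha\ge d/(d+\kappa)$, its detection boundary is $m^{-(\alpha-1/2)d}\sqrt{\log m}$.*

## 4. Discussion

We have determined the boundary for every $\alpha$ when $d\le2$, and for $\alpha$ near 1 in every dimension. In the plane, two kinds of cluster compete. A critical cluster inside $K$ gives the term $\ell^2\pi(\ell)$, and the giant cluster gives the term $\ell^4/m^2$.

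For $d\ge3$ and $\alpha<d/(d+\kappa)$, a gap remains between Theorems 2 and 4. We conjecture that Theorem 2, with the best choice of $q_m$, is sharp up to logarithmic factors. Theorem 1 reduces this to an upper bound on $W_m$, which we have not proved. For bond percolation on $\mathbb Z^3$, related volume estimates at $p_c$ are given by Guo, Li and Zeng [9].

## Appendix: Proofs

**Notation.** The positive constants $c,C$ may change from line to line and never depend on $m$ or $K$. "With high probability" (w.h.p.) means with probability tending to 1. Distances and diameters are in the sup-norm $\|\cdot\|$. We write $B(z,r)$ for the box of radius $r$ about $z$, and $B(r)=B(0,r)$. Radii are rounded down, and $\pi_p(r)=1$ for $r<1$. We write $X\leftrightarrow Y$ if a path of open sites joins $X$ to $Y$. Let $\mathbb V'=\mathbb V_m\cap[m/4,3m/4]^d$. For the Harris and BK inequalities, see Grimmett [8].

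### A.1. On the size of clusters inside a hypercube

An *island* of $K$ is a cluster, at any threshold, that lies in $K$ and contains no boundary site of $K$. Let $I_\ell$ be the size of the largest island. Islands depend only on the ranks of the values in $K$, so the law of $I_\ell$ under $\mathbb P_K$ depends on neither $\theta_m$ nor the position of $K$. Since $\mathbb V_m$ is itself a cluster,
$$W_m(K)\ge\max\{I_\ell,\ \ell^{2d}/m^d\}.\tag{1}$$

**Lemma A.1.**

1. *For $s\ge1$, $\mathbb P(I_\ell<s)\le Cs/\ell$.*
2. *Suppose that $q=q_m<p_c$ and $\xi(q)=o(\ell/\log\ell)$. Then, for large $\ell$ and all $s\ge1$, $\mathbb P(I_\ell<s)\le Cs\zeta_q+2/\ell$.*
3. *If $d\ge2$ and $p_c/2\le q<p_c$, then $\zeta_q\le C(p_c-q)^2$.*

*Proof. Part 1.* Assume $s\le\ell$. Join opposite faces of $K$ to form a torus. Delete the site with the smallest value and keep a largest remaining component, breaking ties by the maximal value. Repeat within that component. Each step takes size $k$ to size at least $(k-1)/(2d)$, so the last component of size at least $s$ has size at most $2ds+1$.

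The law of this component is translation invariant. It therefore meets the boundary of $K$ with probability at most $(2ds+1)2d/\ell$. Otherwise it is an island.

*Part 2.* Use a threshold at which the sites of $K$ are open with probability $q$. Reflection and the Harris inequality give $P_q(0\leftrightarrow x)^{2k}\le\pi_q(2k\|x\|)$ for all $k$. Hence $P_q(0\leftrightarrow x)\le e^{-\|x\|/\xi(q)}$, and $\pi_q(\ell/5)$ decays faster than any power of $\ell$.

We may take $s$ to be an integer. Let $\eta$ be the probability that $B(\ell/5)$ contains no open connected set of size $s$. Placing this box at the center of $K$ gives $\mathbb P(I_\ell<s)\le\eta+1/\ell$. It suffices to show that $\eta\le Cs\zeta_q$ when $\eta\ge1/\ell$. We may assume $s\le\ell^d$, since already $\eta=1$ at $s=\ell^d$.

We use a tree-splitting argument, as in Hutchcroft [10]. In a rooted spanning tree of a connected set, repeatedly cut off a minimal subtree of descendants having at least $s$ sites. Each piece has at most $2ds$ sites, and fewer than $s$ sites are left at the end. Put
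$$D=d(d+2)+2,\qquad j=\lceil D\eta^{-1}\log\ell\rceil,\qquad k=2dsj\le\ell^{d+2}.$$
A connected set of size $k$ yields at least $j$ disjoint pieces. By the BK inequality,
$$P_q(S\ge k)\le\pi_q(\ell/5)+(1-\eta)^j\le2\ell^{-D}.$$

Now suppose $S\ge2dki$. Split the cluster in the same way, rooted at the origin, with $k$ in place of $s$. This gives at least $i$ pieces. Their roots, together with the origin, form a connected set in the graph joining sites at distance at most $2dk$. That graph has degree at most $\Delta=(4dk+1)^d$, so it has at most $(e\Delta)^{i-1}$ connected sets of size $i$ containing the origin. By BK again,
$$P_q(S\ge2dki)\le(2e\Delta\ell^{-D})^{i-1}\le\ell^{-(i-1)}.$$
Letting $i\to\infty$ gives $\zeta_q\ge(\log\ell)/(2dk)\ge c\eta/s$.

*Part 3.* The event $\{S\ge k\}$ is decided by an exploration that reads at most $2dk+1$ independent bits. By Cauchy–Schwarz, for $q<p<p_c$,
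$$P_p(S\ge k)^2\le P_q(S\ge k)\Big(1+\frac{(p-q)^2}{q(1-q)}\Big)^{2dk+1}.$$
Thus $\zeta_q\le2\zeta_p+C(p-q)^2$. Finally, $\zeta_p\to0$ as $p\uparrow p_c$ [2, Lemma A.1]. ∎

### A.2. Planar estimates

Let $d=2$. Let $\pi_2$ and $\pi_4$ be the critical probabilities of two and four arms of alternating type. Let $L(p)$ be the finite-size correlation length. We use the Russo–Seymour–Welsh (RSW) estimates and the following facts, valid for site percolation on both lattices (Kesten [11]; Nolin [15], including Section 8.1). Here $1\le r\le R$ and $p_c<p\le p_c+c_0$, for a fixed small $c_0$.

- **(P1)** $c(r/R)^{1/2}\le\pi(R)/\pi(r)\le C(r/R)^c$ and $c(r/R)^{2-c}\le\pi_4(R)/\pi_4(r)\le1$.
- **(P2)** $\pi_p(r)\asymp\pi(r\wedge L(p))$.
- **(P3)** $(p-p_c)L(p)^2\pi_4(L(p))\asymp1$.
- **(P4)** A $3r\times r$ rectangle has an open lengthwise crossing with $P_p$-probability at least $1-Ce^{-cr/L(p)}$.

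By (P3), the critical window of $K$ has width of order $\varepsilon_\ell:=1/(\ell^2\pi_4(\ell))$. We also use the bound $\pi_4(r)\le Cr^{-1}\pi_2(r)^{1/2}$ (Garban, in [18, Appendix B]; van den Berg and Nolin [4] for the square site model). Since $\pi_2(r)\le Cr^{-c}\pi(r)$ by Harris and RSW, it gives

- **(P5)** $(\ell^2\pi(\ell))^{-1/2}\le C\ell^{-c}\varepsilon_\ell$.

Two sites $u,v$ both reach distance $\|u-v\|/3$ with probability at most $\pi_p(\|u-v\|/3)^2$. We combine this with the following consequence of (P1):
$$\sum_{v\in B(R)}\pi\big((\|v\|/3)\wedge L\big)^2\le CR^2\pi(L)^2,\qquad 1\le L\le R.\tag{2}$$

**Lemma A.2.** *If $d=2$ and $s=o(\ell^2\pi(\ell))$, then $I_\ell\ge s$ w.h.p.*

*Proof.* Work at $p_c$, and let $N$ count the sites of $B(r)$ connected to the boundary of $B(2r)$. By (P1) and (2), $EN\ge cr^2\pi(r)$ and $EN^2\le Cr^4\pi(r)^2$. By Paley–Zygmund, RSW, Harris and independence, the following hold together with probability at least $c$:

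- $N\ge cr^2\pi(r)$;
- an open circuit in $B(2r)\setminus B(r)$ surrounds $B(r)$;
- no open path crosses $B(4r)\setminus B(2r)$.

These events produce a cluster of size at least $cr^2\pi(r)$ in the interior of $B(4r)$. For fixed $n$ and $r=[\ell/(10n)]$, the square $K$ contains $n^2$ disjoint translates of $B(4r)$. Hence $\mathbb P(I_\ell<cn^{-2}\ell^2\pi(\ell))\le(1-c)^{n^2}$ for large $\ell$. Since $n$ is arbitrary, the lemma follows. ∎

### A.3. Uniqueness of large clusters

This section is used only for Theorem 4. Here $d\ge2$, and constants depend only on $d$.

Lemmas A.3 and A.4 adapt the proof of Feng [7, Theorem 2] to site percolation, encoding sites by hyperedges as in [16]. In a *hyperedge model*, each member of a finite family of subsets of a finite vertex set is independently open, with its own probability. An open hyperedge joins all its vertices.

**Lemma A.3.** *Consider a hyperedge model whose hyperedges have at most $D$ vertices. Let $\Sigma$ and $A$ be sets of vertices, and let $\tau\in A$. Let $b$ be the number of clusters meeting $\Sigma$ but not $A$, and let $\hat P$ have density proportional to $2^b$ with respect to $P$. Then, with $k=2^{D+1}+1$,*
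$$\hat P(\tau\not\leftrightarrow\Sigma)^k\le P(\tau\not\leftrightarrow\Sigma).$$

*Proof.* We induct on the number of hyperedges. Let $E=\{\tau\not\leftrightarrow\Sigma\}$. If no hyperedge contains $\tau$, then $E$ is deterministic. Otherwise, take a hyperedge $e\ni\tau$, regard its probability $x$ as a variable, and put $M(x)=\hat P^x(E)$. Deleting or contracting $e$ proves the claim at $x=0$ and $x=1$. As $P^x(E)$ is affine in $x$, it suffices to show that $M^k$ is convex.

In the model without $e$, let $J\le D$ count the clusters that meet both $e$ and $\Sigma$ but not $A$. Opening $e$ lowers $b$ by $J$. Therefore
$$M(x)=\frac{f-xu}{1-xh},\qquad f=\hat P^0(E),\quad u=\hat P^0(E,\ e\leftrightarrow\Sigma),\quad h=\hat E^0[1-2^{-J}].$$
We claim that
$$hf\le\hat E^0[(1-2^{-J})1_E].\tag{3}$$
The right side is at most $(1-2^{-D})u$, so (3) gives $u-hf\ge2^{-D}hf$. Convexity then follows from
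$$(M^k)''=kM^{k-2}\,\frac{u-hf}{(1-xh)^4}\,\big[(k-1)(u-hf)-2h(f-xu)\big]\ge0 .$$

To prove (3), work under $\hat P^0$. Color each cluster counted by $b$ blue, independently with probability $1/2$, and let $\mathcal B$ be the set of blue vertices. Given the configuration, $\mathcal B$ meets $e$ with probability $1-2^{-J}$. Given $\mathcal B$, the hyperedges disjoint from $\mathcal B$ have their original product law, so $\hat P^0(E\mid\mathcal B)$ is increasing in $\mathcal B$. Thus (3) holds if $\mathcal B$ is positively associated.

Add two vertices $y,y'$ to the unweighted model. Join each of them to every vertex of $\Sigma\setminus A$ by an edge open with probability $\rho<1$. Condition on $y\not\leftrightarrow A\cup\{y'\}$, and let $U$ be the cluster of $y$. In the limit $\rho\uparrow1$, each vertex of $\Sigma\setminus A$ has exactly one open new edge, and $U\setminus\{y\}$ has the law of $\mathcal B$.

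Finally, $U$ is positively associated, by the resampling argument of van den Berg, Häggström and Kahn [3]. Given $U$, sample afresh the union $U'$ of the clusters of $A\cup\{y'\}$, using only hyperedges disjoint from $U$. Then sample afresh the cluster $U''$ of $y$, using only hyperedges disjoint from $U'$. The chain $U\mapsto U''$ preserves the conditional law. It converges to that law, because it can jump to $\{y\}$ from every state. Moreover, $U''$ is increasing in $U$ and in the second sample, and decreasing in the first sample. By the Harris inequality, every iterate from a fixed state is positively associated, and so is the limit. ∎

**Lemma A.4.** *There is $a\in(0,1)$ with the following property. For site percolation on a finite set $V\subset\mathbb Z^d$, a connected set $O\subset V$, and sets $A,T\subset V$,*
$$P(O\leftrightarrow A,\ O\not\leftrightarrow T)\le\max_\gamma P(\gamma\not\leftrightarrow T)^a,$$
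*where $\gamma$ ranges over the connected subsets of $V$ that contain $O$ and meet $A$.*

*Proof.* Replace each site $x$ by a tree with internal degrees 3. Its leaves are the midpoints of the edges of $V$ at $x$, together with three new vertices $x^O,x^A,x^T$. The tree has at most $D=4d+4$ vertices, and its edges are declared open exactly when $x$ is open. Add an always open tree of maximal degree at most 3, whose leaves are a new vertex $o$ and the $x^O$ with $x\in O$. Let $A'=\{x^A:x\in A\}$ and $T'=\{x^T:x\in T\}$. Then $O\leftrightarrow A$ if and only if $o\leftrightarrow A'$, and likewise for $T$.

On $\{o\leftrightarrow A'\}$, grow a self-avoiding open path $\Gamma$ from $o$ to $A'$. At each step, choose uniformly among the at most two moves that still allow such a completion.

Fix a possible value $g=(z_0,\dots,z_n)$ of $\Gamma$, and put $\Sigma=\{z_0,\dots,z_{n-1}\}$. Condition on $g$ being open, and delete its edges. What remains is a hyperedge model $P'$, in which we treat each surely open edge as a separate hyperedge. Every vertex of $\Sigma$ now has at most one edge. Hence there are two choices at $z_i$ exactly when its cluster in this model contains a later vertex of $\Sigma$ or a vertex of $A'$.

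It follows that, given the configuration, $\Gamma=g$ has probability $2^{b-|\Sigma|}$, where $b$ counts the clusters meeting $\Sigma$ but not $A'$. Consequently
$$P(o\not\leftrightarrow T'\mid\Gamma=g)=\frac{E'[2^b\,1\{\Sigma\not\leftrightarrow T'\}]}{E'[2^b]}.$$
Merge $T'$ into one vertex $\tau$, and add $\tau$ to $A'$. This leaves the numerator unchanged and does not increase the denominator. By Lemma A.3, the ratio is at most $P'(\Sigma\not\leftrightarrow T')^a$, with $a=1/(2^{D+1}+1)$.

Let $\gamma$ consist of $O$ and the sites whose trees contain an edge of $g$. It is connected and meets $A$. By monotonicity,
$$P'(\Sigma\not\leftrightarrow T')=P(\gamma\not\leftrightarrow T\mid g\text{ open})\le P(\gamma\not\leftrightarrow T).$$
Averaging over $g$ completes the proof. ∎

Define
$$\psi(r)=\max_\gamma P_p\big(\gamma\not\leftrightarrow B(r)\text{ in }B(5r)\big),$$
where $\gamma\subset B(3r)$ is connected and has diameter at least $r$. Note that a connected set of diameter at least $r$ containing $z$ has a connected subset of diameter at least $r$ inside $B(z,r)$.

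Let $y_1,\dots,y_J$ be sites with $\|y_{i+1}-y_i\|\le r$, and put $V=\bigcup_iB(y_i,5r)$. Apply Lemma A.4 with $A=B(y_i,r)$ and $T=B(y_{i+1},r)$, and sum over $i$. For every connected $O\subset B(y_1,3r)$ of diameter at least $r$, this gives
$$P_p\big(O\not\leftrightarrow B(y_J,r)\text{ in }V\big)\le J\psi(r)^a.\tag{4}$$
One more application, with source $\{y_1\}$, gives
$$P_p\big(y_1\text{ reaches distance }r,\ y_1\not\leftrightarrow B(y_J,r)\text{ in }V\big)\le(J\psi(r)^a)^a.\tag{5}$$

**Lemma A.5.** *There is $\kappa_0\in(0,1)$ such that, for all large $w$ and all $p$ with $\pi_p(w)\ge w^{-\kappa_0}$, some $r\le w$ satisfies $\psi(r)\le\exp(-w^c)$.*

*Proof. Step 1: reaching a prescribed part of a face.* This step follows Feng [7, Section 3], in the form given by Guo, Li and Zeng [9]. Let $\epsilon>0$ be small, and put $\kappa_0=\epsilon/5$ and $n=[\sqrt w]$. Then $\pi_p(n)\ge n^{-\epsilon/2}$. Let $R$ maximize $j^\epsilon\pi_p(j)$ over $1\le j\le n$. Then
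$$R\ge\sqrt n,\qquad \pi_p(R)\ge R^{-\epsilon},\qquad \pi_p(j)\le(R/j)^\epsilon\pi_p(R)\quad(1\le j\le R).$$

Put $M=[R/(2d)]$ and $h=2dM$. Cut each face of a box of radius $h$ into orthants about its center, which gives $f=d2^d$ *facets*. Take sites $z_0,\dots,z_M$ with $\|z_i-z_j\|\ge|i-j|$, and choose one facet of each box $B(z_i,h)$. Let $H$ be the event that no $z_i$ is connected to its chosen facet within its box.

Let $E_i$ be the event that $z_i$ reaches distance $h$, and let $Y=\sum_i1_{E_i}$. For $|i-j|\ge3$, independence in disjoint boxes gives
$$P_p(E_i\cap E_j)\le(5R/|i-j|)^{2\epsilon}\pi_p(h)^2.$$
For the other pairs, this probability is at most $R^\epsilon\pi_p(h)^2$. Summing gives $\operatorname{Var}Y\le(C\epsilon+o(1))(EY)^2$.

For a decreasing event $G$, set $\Delta_i(G)=P_p(G)-P_p(G\mid E_i)$, which is nonnegative by Harris. Since $\Delta_i(G\cup G')\ge0$, we have $\Delta_i(G\cap G')\le\Delta_i(G)+\Delta_i(G')$. Let $H_1,\dots,H_f$ be images of $H$ under lattice symmetries that fix $z_i$ and carry its chosen facet to each facet in turn. Their intersection is disjoint from $E_i$, so
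$$P_p(H)^f\le P_p\Big(\bigcap_jH_j\Big)=\Delta_i\Big(\bigcap_jH_j\Big)\le f\Delta_i(H).$$
Multiply by $P_p(E_i)$ and sum over $i$ to obtain
$$P_p(H)^f\,EY\le-f\operatorname{Cov}(1_H,Y)\le f\sqrt{\operatorname{Var}Y}.$$
Hence $P_p(H)\le\eta$, where $\eta$ is as small as we wish once $\epsilon$ is small and $w$ is large.

*Step 2: an initial bound on $\psi$.* Let $r_0=4dM\le2n$ and $A_0=B(3r_0)$. Obtain the centered rectangle $A_i$ from $A_{i-1}$ by increasing every half-width by $M$, and then decreasing the one in direction $i\bmod d$ by $h$. Then $A_{8d}=B(r_0)$, and all half-widths along the way lie in $[3dM,13dM]$.

A connected set $\gamma$ of diameter at least $M$ that meets $A_{i-1}$ contains sites $z_0,\dots,z_M$ as in Step 1, all within distance $M$ of $A_{i-1}$. For each of them, choose the facet normal to direction $i\bmod d$ that points toward the origin in every coordinate. These facets lie in $A_i$, so $\gamma$ fails to connect to $A_i$ in $B(5r_0)$ with probability at most $\eta$. Applying Lemma A.4 to the successive rectangles gives $\psi(r_0)\le8d\eta^a$.

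*Step 3: renormalization.* Let $k=\lceil3/a\rceil$, let $G$ be a large multiple of 4 depending only on $d$, and put $R=Gr$ with $r\ge r_0$. Take a connected set $\gamma\subset B(3R)$ of diameter at least $R$. It contains a path inside some $B(z,R/4)$ from $z$ to a site $z'$ with $\|z'-z\|=R/4$.

Choose $y\in\mathbb R^d$ orthogonal to $z'-z$, of Euclidean length $R/2$, with $y\cdot z\le0$. Put $v=y-z$. This vector has length at most $CR$, and its component along $y$ is at least $R/2$. So $z'$ is at distance at least $cR$ from the line $z+\mathbb Rv$. The path therefore contains $k$ sites $x_i$ for which the parallel segments $[x_i,x_i+v]$ are at least $cR/k-2$ apart. These segments lie in $[-3R,3R]^d$ and end in $[-3R/4,3R/4]^d$.

Apply (4) along each segment, with $J\le CG$ and $O\subset\gamma\cap B(x_i,r)$. For large $G$, the $k$ regions are disjoint subsets of $B(5R)$, and their final boxes lie in $B(R)$. By independence,
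$$\psi(Gr)\le(CG\psi(r)^a)^k\le(CG)^k\psi(r)^3 .$$
Choose $\eta$ so that $8d\eta^a\le\frac12(CG)^{-k}$. Then $\psi(G^jr_0)\le2^{-2^j}$ for all $j$. Since $r_0\le2\sqrt w$, the largest $r=G^jr_0\le w$ has the required property. ∎

**Lemma A.6.** *There is $b_0>0$ such that the following holds for fixed $0<b\le b_0$, $w=[\ell^b]$ and large $m$. If $\pi_p(20w)\ge w^{-\kappa_0}$, then with $P_p$-probability at least $1-\exp(-w^c)$, all sites of $\mathbb V'$ that reach distance $20w$ lie in one open cluster of $\mathbb V_m$.*

*Proof.* Take $r$ from Lemma A.5, and let $\mathbb V''=\mathbb V_m\cap[m/8,7m/8]^d$. Apply (5) in the directions $\pm e_1$ and take a union bound. Outside an event of probability $\exp(-w^c)$, the cluster of each site in question contains a path in $\mathbb V''$ crossing the layer $\{m/4\le x_1\le3m/4\}$. We show that all such crossings lie in one cluster, using the slab argument of [8, Section 7.4] and a reflection argument of Cerf [6].

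Cut the layer into at least $cm/w$ consecutive slabs of $\mathbb V_m$, each with $40w+1$ levels. We claim that any two sites $x,y\in\mathbb V''$ in the bottom level of a slab are connected within the slab with probability at least $w^{-C}$. By the Harris inequality, it suffices to join them through a bounded number of connections, each of probability at least $w^{-C}$.

- For $k\le20w$ we have $\pi_p(k)\ge1/w$. So any given face of a box of radius $k$ has a site that is connected to the center, within the box, with probability at least $w^{-C}$. Taking $k=20w$ links $x$ and $y$ to sites $\hat x$ and $\hat y$ of the middle level.
- By (4) along the middle level, some fixed $u\in B(\hat x,r)$ and $v\in B(\hat y,r)$ are connected in the slab with probability at least $w^{-C}$.
- Reflecting a box of radius $k$ in a face links any two sites that differ by $2k$ in one coordinate. At most $d$ such moves and $d$ single steps link $\hat x$ to $u$ within $B(\hat x,2w)$; note that $p\ge1/w$. The same applies to $\hat y$ and $v$.

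This proves the claim.

Now fix two sites at the bottom of the layer, and reveal the slabs in order. Suppose both sites are connected to the top of the revealed region within its intersection with $\mathbb V''$. Then the next slab joins them with conditional probability at least $w^{-C}$. So the probability that both start crossings, yet lie in different clusters, is at most $(1-w^{-C})^{cm/w}$. For small $b_0$ this is at most $e^{-c\sqrt m}$. A union bound over the pairs completes the proof. ∎

### A.4. Conditional distributions

We work under $\mathbb P_K$ with $\theta=\theta_m$. The null is the case $\theta=0$.

There are at most $C^k$ connected sets of size $k$ containing a given site. So we can fix $t^*$ with $p_0(t^*)>0$ and with $p_{\bar\theta}(t^*)$ so small that, w.h.p., no cluster at a threshold $t\ge t^*$ has size $k_m$ or more.

For $-\infty\le t\le t^*$ and $0\le\theta\le\bar\theta$, the laws $F_{\theta|t}$ have a uniformly bounded two-sided exponential moment. Their variances are positive and continuous in $(\theta,t)$, and $\partial_\theta\mu_{\theta|t}=\sigma_{\theta|t}^2$. Therefore
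$$c\le\sigma_{\theta|t}\le C,\qquad|\sigma_{\theta|t}-\sigma_{0|t}|\le C\theta,\qquad c\theta\le\mu_{\theta|t}-\mu_{0|t}\le C\theta .\tag{6}$$
Also, $\max_v|X_v|\le C\log m$ w.h.p.

Let $t_0=-\infty$, and let $t_1<t_2<\cdots$ be the ordered observations. Let $\mathcal G_j$ be generated by the $j$ smallest observations and their locations. The clusters at thresholds in $[t_j,t_{j+1})$, which we call the clusters of *stage $j$*, are $\mathcal G_j$-measurable. Given $\mathcal G_j$, the remaining values are independent, with law $F_{\theta|t_j}$ in $K$ and $F_{0|t_j}$ outside.

For a cluster $Q$ of stage $j$, put $D_j(Q)=\sum_{v\in Q}(X_v-\mathbb E[X_v\mid\mathcal G_j])$. Then
$$\sum_{v\in Q}(X_v-\mu_{0|t_j})=D_j(Q)+|Q\cap K|\,(\mu_{\theta|t_j}-\mu_{0|t_j}).\tag{7}$$
Let $\bar\sigma_j=\max\{\sigma_{0|t_j},\sigma_{\theta|t_j}\}$. On $\{t_j\le t^*\}$, Bernstein's inequality gives
$$\mathbb P_K\big(D_j(Q)\ge x\bar\sigma_j\sqrt{|Q|}\ \big|\ \mathcal G_j\big)\le\exp\Big(-\frac{x^2}{2+Cx/\sqrt{|Q|}}\Big).\tag{8}$$

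We also need a coupling. Generate the $X_v$ by quantile transforms of independent uniform variables $(U_v:v\in\mathbb Z^d)$, with small $U_v$ giving large $X_v$. Let $\omega_p=\{v:U_v<p\}$. Since $0\le p_\theta(t)-p_0(t)\le C\theta$, we have, within $\mathbb V_m$ and for all $t$,
$$\omega_{p_0(t)}\subset\{v:X_v>t\}\subset\omega_{p_0(t)+C\theta}.\tag{9}$$

### A.5. Proofs of the theorems

#### A.5.1. Proof of Theorem 1

*Part 1.* Under the null, apply (8) to the at most $m^{2d}$ pairs $(j,Q)$ with $|Q|\ge k_m$, taking $x$ to be a large multiple of $\sqrt{\log m}$. Since $\mu_{0|t}$ is nondecreasing in $t$, (6) gives $\mathrm{ULS}_m\le C_0\sqrt{\log m}$ w.h.p., for a constant $C_0$.

Under $\mathbb P_K$, let $J$ be the first stage having a cluster $Q$ with $\theta^2|Q\cap K|^2/|Q|\ge A\log m$. Choose one such $Q$ by a fixed rule. Then $J$ is a stopping time, and it is finite w.h.p. If $A\ge\beta\bar\theta^2$, then $|Q|\ge k_m$, so $t_J\le t^*$ w.h.p. Chebyshev's inequality, conditionally on $\mathcal G_J$, gives $D_J(Q)\ge-\sqrt{|Q|\log m}$ w.h.p. By (6) and (7), letting $t\to-\infty$ if $J=0$,
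$$\mathrm{ULS}_m\ge(c\sqrt A-C)\sqrt{\log m}$$
w.h.p., uniformly in $K$. For large $A$ this exceeds $C_0\sqrt{\log m}$.

*Part 2.* Let $K=K^\circ$. By (1) and Lemma A.1, $W_m(K)\ge\sqrt\ell$ w.h.p. The hypothesis therefore forces $\theta^2\le\ell^{-1/2}\log m$ for large $m$. Fix $\epsilon>0$ with $d\epsilon<\alpha/2$ and $3\epsilon<1-\alpha$, and put $n=[m^\epsilon]$. Then $\theta^2n^d\to0$.

Let $Y_v$ be the supremum of the scores of the clusters $Q\ni v$ with $k_m\le|Q|\le n$, where $\sup\emptyset=-\infty$. It depends only on the values in $B(v,n)$. Hence
$$Y^*=\max\{Y_v:B(v,n)\cap K=\emptyset\}$$
has the same law under $\mathbb P_0$ and $\mathbb P_K$. We show that $\mathrm{ULS}_m=Y^*$ w.h.p. under $\mathbb P_K$. The argument includes the case $\theta=0$. The two laws of $\mathrm{ULS}_m$ are then at total variation distance $o(1)$, which proves the claim.

*Step 1: small clusters near $K$.* Under the null, the variables $Y_v$ with $B(v,n)\subset\mathbb V_m$ have a common law. Choose $y\in[-\infty,\infty)$ with
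$$\mathbb P_0(Y_v>y)\le m^{-d(1-2\epsilon)}\le\mathbb P_0(Y_v\ge y).$$
There are at least $cm^{d(1-\epsilon)}$ disjoint boxes of radius $n$ in $\mathbb V_m\setminus K$, so $Y^*\ge y$ w.h.p.

The likelihood ratio of the values in $B(v,n)$ has $L^{1/\epsilon}(\mathbb P_0)$ norm at most $\exp(C\theta^2n^d)\le2$. Hölder's inequality gives $\mathbb P_K(Y_v>y)\le2m^{-d(1-3\epsilon)}$. At most $(3\ell)^d$ sites lie within distance $n$ of $K$. So w.h.p. they all satisfy $Y_v\le y\le Y^*$.

*Step 2: for fixed $0<\eta<d$, $Y^*\ge\sqrt{2(d-\eta)\log m}$ w.h.p.* Choose $\rho>0$ with $(1+\rho)(d-\eta)<d$. The rate function $\Lambda^*$ of $F_0$ satisfies $\Lambda^*(\mu_0+s\sigma_0)\sim s^2/2$ as $s\downarrow0$, where $\mu_0$ and $\sigma_0^2$ are the mean and variance of $F_0$. Choose $s>0$ small, and then $t$ with $F_0(t)>0$ small, so that
$$\Lambda^*(\mu_{0|t}+s\sigma_{0|t})-\log p_0(t)\le(1+\rho)s^2/2 .$$

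Let $Q$ be a cube of the smallest possible volume $k\ge2(d-\eta)s^{-2}\log m$. For small $s$ we have $k_m\le k\le n$. Consider the event that all values in $Q$ exceed $t$, that their average is at least $\mu_{0|t}+s\sigma_{0|t}$, and that the $o(k)$ neighbors of $Q$ have values at most $t$. By the Harris inequality and Cramér's theorem, its null probability is at least $m^{-(1+\rho)(d-\eta)+o(1)}$. On this event, $Q$ is a cluster with score at least $s\sqrt k$. There are $m^{d-o(1)}$ independent such events at distance more than $n$ from $K$, so w.h.p. one of them occurs.

*Step 3: large clusters.* Let $g=\lceil n^{1/3}\rceil$, and call $\lceil|Q|/g\rceil$ the *class* of $Q$. Call a cluster a *leader* if no cluster of the same class strictly contains it.

Any two clusters are nested or disjoint, so the leaders of a given class are disjoint. The number of leaders of size more than $n$ is therefore at most
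$$\sum_{2\le i\le m^d}\frac{m^d}{(i-1)g}=m^{d-\epsilon/3+o(1)}.$$
Whether a cluster is a leader first appearing at stage $j$ is $\mathcal G_j$-measurable. Put $x=\sqrt{2(d-\epsilon/4)\log m}$. By (8) and a union bound, w.h.p. every leader $Q'$ with $|Q'|>n$ satisfies $D_j(Q')\le x\bar\sigma_j\sqrt{|Q'|}$ at its first stage $j$.

Let $Q$ be a cluster at a threshold $t\le t^*$, with $|Q|>n$. Let $Q'\supset Q$ be the leader of its class, and let $j$ be the first stage of $Q'$. Then $t_j\le t$ and $|Q'\setminus Q|<g$. By (6) and (7),
$$\sum_{v\in Q}(X_v-\mu_{0|t})\le D_j(Q')+C\theta|Q'\cap K|+Cg\log m-|Q|(\mu_{0|t}-\mu_{0|t_j}).$$
Divide by $\sqrt{|Q|}$ and use the hypothesis on $W_m$. W.h.p., uniformly in $(Q,t)$,
$$\sigma_{0|t}Z(Q,t)\le(1+o(1))\,x\,\sigma_{0|t_j}-\sqrt n\,(\mu_{0|t}-\mu_{0|t_j}).$$

If $\mu_{0|t}-\mu_{0|t_j}\ge n^{-1/4}$, the right side is negative. Otherwise $\sigma_{0|t_j}/\sigma_{0|t}=1+o(1)$ uniformly. Indeed, $\mu_{0|t}$ and $\sigma_{0|t}$ are continuous functions of $F_0(t)\in[0,F_0(t^*)]$, and the first is strictly increasing. In both cases $Z(Q,t)\le(1+o(1))x$. By Step 2 with $\eta=\epsilon/8$, this is less than $Y^*$ w.h.p. Together with Step 1, this gives $\mathrm{ULS}_m=Y^*$ w.h.p. ∎

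#### A.5.2. Proof of Theorem 2

Put $s=A\theta_m^{-2}\log m$. By (1) and Lemma A.1, the probability $\mathbb P_K(W_m(K)<s)$ vanishes if $s\le\ell^{2d}/m^d$. In any case it is at most $Cs\min\{1/\ell,\zeta_{q_m}\}+2/\ell$. It therefore tends to 0, uniformly in $K$, and Theorem 1 applies.

The last assertion follows from Part 3 of Lemma A.1 when $q_m\ge p_c/2$. When $q_m<p_c/2$, the term $(p_c-q_m)^{-2}$ is bounded and plays no role. ∎

#### A.5.3. Proof of Theorem 3

The proofs of Theorem 1 and of Part 1 of Lemma A.1 apply to the triangular lattice, with degree 6 in place of $2d$. So we treat both lattices together. The test is powerful when $\theta_m/\theta_m^*\to\infty$, by (1), Lemma A.2 and Theorem 1.

Suppose now that $\theta_m=o(\theta_m^*)$, and let $K=K^\circ$. By Theorem 1, it suffices to prove that, under $\mathbb P_K$,
$$W_m(K)=O_{\mathrm P}\big(\ell^2\pi(\ell)+\ell^4/m^2\big).\tag{10}$$

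*Scales.* Let $q_j=p_c+2^j\varepsilon_\ell$ and $L_j=L(q_j)$. Let $j^*=O(\log m)$ be the largest $j$ with $q_{j+2}\le p_c+c_0$. By (P1) and (P3),
$$L_0\asymp\ell,\qquad L_{j+1}\asymp L_j,\qquad L_{j^*}\asymp1,\qquad L_j\le C2^{-(j-i)/2}L_i\quad(i\le j).$$
Put $q_j^+=q_{j+2}$ for $j<j^*$, and $q^+_{j^*}=1$. By (P2), $\pi_{q_j^+}(r)\le C\pi(r\wedge L_j)$.

Fix a large integer $J$, so that $L_j\le\ell$ for $j\ge J$. By (P5), $\theta_m=o(\varepsilon_\ell)$. So (9) shows that every upper level set is either contained in $\omega_{q_J^+}$, or lies between $\omega_{q_j}$ and $\omega_{q_j^+}$ for some $J\le j\le j^*$.

In the first case, $|Q\cap K|^2$ is at most the number of pairs of sites of $K$ connected in $\omega_{q_J^+}$. By (2), this number has mean at most $C_J\ell^4\pi(\ell)^2$. Since $|Q\cap K|^2/|Q|\le|Q\cap K|$, these clusters obey (10).

For the second case, put $r_j=\lceil L_j^{3/4}\ell^{1/4}\rceil$ and split the clusters by diameter.

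*Clusters of diameter at most $6r_j$.* Let $T_j$ count the pairs of sites of $K$ at distance at most $6r_j$ that are connected in $\omega_{q_j^+}$. Then $|Q\cap K|^2\le T_j$. By (2) and (P1),
$$\sum_jET_j\le C\sum_j\ell^2r_j^2\pi(L_j)^2\le C\ell^4\pi(\ell)^2\sum_j(L_j/\ell)^{1/2}\le C\ell^4\pi(\ell)^2 .$$
So these clusters obey (10), simultaneously for all $j$.

*Clusters of diameter more than $6r_j$.* Let $R=\lceil\ell\log^2m\rceil$. For each $j$, cover $K$ by $O(\ell^2/r_j^2)$ boxes $B(z,r_j)$ with $z\in K$. Consider three events.

(a) For every $J\le j\le j^*$, each covering box is surrounded, within $B(z,3r_j)$, by a circuit belonging to an infinite cluster of $\omega_{q_j}$. Apply (P4) to the rectangles forming the annulus and to a sequence of rectangles of geometrically growing size. The failure probability is at most
$$C\sum_{j\ge J}(\ell/L_j)^2\exp\big(-c(\ell/L_j)^{1/4}\big),$$
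which tends to 0 as $J\to\infty$, uniformly in $m$.

(b) Every $3R\times R$ or $R\times3R$ rectangle in $\mathbb V_m$ is crossed lengthwise in $\omega_{q_0}$. This holds w.h.p. by (P4). The crossings form a connected net. So, for each $j$, the sites of $\mathbb V'$ reaching distance $3R$ in $\omega_{q_j}$ lie in one cluster of $\omega_{q_j}\cap\mathbb V_m$.

(c) For every $J\le j\le j^*$, there are at least $cm^2\pi(L_j)$ such sites. By (P2), their mean number is of order $m^2\pi(L_j)$. By (2) and independence beyond distance $6R$, the variance is at most $Cm^2R^2\pi(L_j)^2$. So the failure probability is at most $Cj^*R^2/m^2\to0$.

On these events, a cluster $Q$ of diameter more than $6r_j$ that meets $K$ contains one of the circuits in (a). By (b) and (c), $|Q|\ge cm^2\pi(L_j)$. Also $|Q\cap K|\le N_j$, where $N_j$ counts the sites of $K$ reaching distance $r_j$ in $\omega_{q_j^+}$. Thus
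$$\frac{|Q\cap K|}{\sqrt{|Q|}}\le\frac Cm\sum_j\frac{N_j}{\pi(L_j)^{1/2}} .$$
The right side has mean at most $C\ell^2m^{-1}\sum_j\pi(L_j)^{1/2}$. This is at most $C\ell^2/m$, by (P1) and the bound $L_j\ge c2^{(j^*-j)/2}$. Markov's inequality gives (10), since $J$ may be taken arbitrarily large. ∎

#### A.5.4. Proof of Theorem 4

Fix $0<b\le b_0$ with $b(2d+4)<1$, and put
$$\kappa=b\kappa_0,\qquad w=[\ell^b],\qquad\delta=w^{-d-2},\qquad K=K^\circ.$$
The hypothesis gives $\theta_m=o(\delta)$. By (9), every upper level set lies between $\omega_p$ and $\omega_{p+2\delta}$ for some $p\in\delta\mathbb Z\cap[0,1]$. Parameters above 1 are read as 1.

Let $\mathcal A_p$ be the set of sites reaching distance $20w$ in $\omega_p$, and let $\rho_p=\pi_p(20w)$. This event involves $(40w+1)^d$ sites, so $\rho_{p+2\delta}\le\rho_p+1/w$ for large $m$. By finite-range dependence and Chebyshev's inequality,
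$$\Big|\frac{|\mathcal A_p\cap D|}{|D|}-\rho_p\Big|\le\frac1w\qquad\text{for }D\in\{K,\mathbb V'\}\text{ and all grid values }p,$$
except with probability $O(w^{2d+4}/\ell^d)=o(1)$. W.h.p., the conclusion of Lemma A.6 also holds at every grid value with $\rho_p\ge w^{-\kappa_0}$. We work on these events.

Let $Q$ be a cluster, and let $p$ be the corresponding grid value. Either $|Q|\le(40w+1)^d$, or $Q\subset\mathcal A_{p+2\delta}$. In the latter case $|Q\cap K|\le\ell^d(\rho_p+2/w)$, and there are three possibilities.

- If $\rho_p<w^{-\kappa_0}$, then $|Q\cap K|\le3\ell^dw^{-\kappa_0}$.
- If $Q\cap K$ does not meet $\mathcal A_p$, then $|Q\cap K|\le|(\mathcal A_{p+2\delta}\setminus\mathcal A_p)\cap K|\le3\ell^d/w$.
- Otherwise Lemma A.6 gives $Q\supset\mathcal A_p\cap\mathbb V'$. Then $|Q|\ge cm^d\rho_p$, while $|Q\cap K|\le3\ell^d\rho_p$.

Hence $W_m(K)\le C(\ell^{d-\kappa}+\ell^{2d}/m^d)$ w.h.p., and the test is powerless by Theorem 1. For $\alpha\ge d/(d+\kappa)$, we have $\ell^{d-\kappa}=O(\ell^{2d}/m^d)$, so this bound matches Theorem 2. ∎
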